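# An Intensity-Independent Barrier for Pair Production in Circularly Polarized Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that two counterpropagating, circularly polarized waves of opposite handedness emit no pairs along their axis. We show, to all orders in the external fields, that this axis is the center of a dark tube. For waves of mean frequency $\omega<2m$, pair production at transverse momentum $p$ is bounded by a tunneling factor that does not contain the field strengths. For $\omega\ll m$ its exponent is that of an oscillating electric field with amplitude $e\mathcal E=\omega p$, and no larger exponent holds at all intensities. Close to the axis the bound scales as $p^{2\lceil 2m/\omega\rceil-2}$. On the axis, the occupation produced by a Gaussian pulse is exponentially small in the pulse length. The bounds include two-color fields.

***Introduction.—*** Colliding laser pulses can turn light into matter in a regime where perturbation theory fails. The Dirac equation has no known closed solution in such fields. Particle spectra are therefore usually obtained from simulations [1, 2] or in the dipole approximation [3, 4].

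Kohlfürst [5] simulated two counterpropagating, circularly polarized waves beyond this approximation. For one right-handed and one left-handed wave (the *rl*-scenario) he found no particles along the propagation axis, for one color or two. He explained this by counting the angular momenta of the absorbed photons. In a homogeneous rotating field, the same counting gives the angular distribution of each multiphoton shell [6] and the vortices of the pair amplitude [7, 8]. It reflects the conservation of $H-\omega J_z$ [7].

These arguments locate a zero of the amplitude. They do not determine how wide and deep the dark region is, or whether a strong enough field can fill it.

In this Letter we answer these questions with an explicit inequality, which uses neither an expansion in the fields nor a dipole approximation. We also show that its tunneling exponent is optimal. The proof treats the transition as tunneling in frequency space, an idea due to Martinez and Nakamura [9]. The new step is a choice of weights for which the amplitudes of the waves cancel. Complete derivations are given in the Supplemental Material.

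We set $\hbar=c=1$ and denote the electron mass by $m$.

***Formalism.—*** As in Ref. [5], the electromagnetic field is external and radiative corrections are neglected. The transverse momentum is conserved. We take it along $x$, with magnitude $p$, so that

$$
i\partial_t\psi=\left[\alpha_zp_z+\beta m+p\,\alpha_x-V(t,z)\right]\psi,\qquad V=e\,\boldsymbol\alpha\cdot\mathbf A, \tag{1}
$$

on $L^2(\mathbb R;\mathbb C^4)$.

Let $S$ be the scattering operator and $P_\pm$ the free projectors onto positive and negative energies. The created electrons and positrons have one-particle density matrices $P_\pm SP_\mp S^\dagger P_\pm$. Let $n(p)$ be the larger of their norms. It bounds the final occupation of every state with transverse momentum $p$, for any $p_z$ and any spin. Since $\|P_\pm SP_\mp\|=\|(S^\dagger P_+S-P_+)P_\mp\|$,

$$
\sqrt{n(p)}\le\|S^\dagger P_+S-P_+\|. \tag{2}
$$

It therefore suffices to bound how much the positive-energy weight of an arbitrary solution can change.

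***Model for the Fields.—*** The *rl*-scenario is described by

$$
\mathcal A\equiv e(A_x+iA_y)=a_1(t)\,e^{i\omega_1(t+z)}+a_2(t)\,e^{i\omega_2(t-z)}. \tag{3}
$$

The envelopes $a_j(t)=\int e^{-i\nu t}\,\hat a_j(d\nu)$ are Fourier transforms of finite complex measures. This includes pulses, chirped pulses and monochromatic waves. We define

$$
\omega=\sqrt{\omega_1\omega_2},\quad v=\frac{\omega_2-\omega_1}{\omega_1+\omega_2},\quad \gamma=\frac1{\sqrt{1-v^2}},\quad R=\gamma(1+|v|),
$$

and assume $\omega<2m$. For a single color, $\gamma=R=1$.

In the coordinates $t$ and $\zeta=z-vt$, both waves have the time dependence $e^{i\omega t/\gamma}$, apart from their envelopes. With $\partial_t$ taken at fixed $\zeta$, we introduce

$$
E=i\gamma\,\partial_t,\qquad K=E-\tfrac12\omega\Sigma_z . \tag{4}
$$

Here $E$ is the energy in the frame where the two frequencies coincide, and $K$ is the energy seen after also rotating with the waves.

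Write $V=\mathcal A^*\alpha_++\mathcal A\,\alpha_-$ with $\alpha_\pm=(\alpha_x\pm i\alpha_y)/2$. The first term raises $E$ by $\omega$ and the spin by one unit, and the second lowers both. Hence *monochromatic waves commute with $K$, however strong they are*. An envelope component $\nu$ shifts $K$ only by $\pm\gamma\nu$. There is no such cancellation for two right-handed waves, because one of them shifts $K$ by $\pm2\omega$.

***Barrier model.—*** To leave the Dirac sea, an electron has to cross the mass gap in $K$. For monochromatic waves only the term $p\alpha_x$ can carry it across, in steps of size $\omega$. The transverse momentum thus takes over the role of the driving field.

To make this quantitative, fix a margin $0<d\le m/3$ such that $m_0=m-2d$ exceeds $\omega/2$. Put $M=m-d$. Assign to a step at energy $E$ the cost

$$
\kappa(E)=\operatorname{arsinh}\frac{\sqrt{m_0^2-E^2}}{p}\quad\text{for }|E|<m_0,
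$$

and $\kappa(E)=0$ otherwise. The cheapest way across the gap costs

$$
\Phi_p=\inf_E\sum_{k\in\mathbb Z}\kappa(E+k\omega), \tag{5}
$$

with $\Phi_p=\infty$ on the axis. This number does not depend on $a_1$ or $a_2$.

Choose any finite $\Phi$ with $0<\Phi\le\Phi_p$. The envelopes enter through their weighted spectral width

$$
\eta=\sum_{j=1,2}\int\sinh\!\Big(\Phi\min\Big\{1,\frac{\gamma|\nu|}{2d}\Big\}\Big)\,|\hat a_j|(d\nu). \tag{6}
$$

For monochromatic waves, $\eta=0$ at every intensity.

We also need a measure of positive-energy weight that makes sense inside the field. Let $\Lambda(K)$ be the average over $[K-d,K+d]$ of

$$
\Lambda_0(K)=\min\Big\{\Phi,\ \sum_{k\ge0}\kappa\big(K-(k+\tfrac12)\omega\big)\Big\},
$$

and let

$$
B(K)=\frac12+\frac{\tanh(2\Lambda(K)-\Phi)}{2\tanh\Phi}.
$$

The filter $B$ takes values in $[0,1]$. It is zero below the gap and one above it.

Let $\theta(t)$ be any real window with $\int\theta^2dt=1$ and Fourier support in $[-\epsilon,\epsilon]$, where $\epsilon=d/(4R)$. With $\theta_s(t)=\theta(t-s)$ and the scalar product of $L^2(dt\,d\zeta)$, set

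$$
N(s)=\langle\theta_s\psi,\,B(K)\,\theta_s\psi\rangle .
$$

For a free solution, $N(s)=\|P_+\psi\|^2$ exactly.

**Theorem 1.** *If $\eta\le d/2$, every normalized solution of Eq. (1) satisfies, at all times $s$,*

$$
\left|\frac{dN}{ds}\right|\le\frac{4mR}{\sinh\Phi}. \tag{7}
$$

**Corollary.** *Let $\eta\le d/2$ and $T>0$, and suppose that $r=\int_{|t|>T/2}(|a_1|+|a_2|)\,dt$ is finite. Then*

$$
\sqrt{n(p)}\le\frac{4mR}{\sinh\Phi}\left[T+\frac{33R(\Phi+2)}{d}\right]+2r. \tag{8}
$$

For a pulse confined to $|t|\le T/2$ we have $r=0$. The right-hand side then contains no field strength at all.

***Discussion.—*** Consider first Gaussian envelopes $a_j(t)=a_je^{-t^2/\tau^2}$, and put $a=|a_1|+|a_2|$. The condition on $\eta$ holds for

$$
\Phi=\min\left\{\Phi_p,\ \frac{d^2\tau}{\gamma(d+2a)}\right\}. \tag{9}
$$

If $\Phi\ge1$, Eq. (8) gives

$$
n(p)\le C\,R^4(m\tau)^2\,\big[\Phi+\ln(1+a\tau)\big]\,e^{-2\Phi}, \tag{10}
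$$

with a numerical constant $C$. On the axis the second entry of Eq. (9) applies, so the occupation decreases exponentially with $\tau$ at every intensity. This establishes the blocking observed in Ref. [5] and bounds the leakage caused by a finite pulse.

Off the axis, a long enough pulse has $\Phi=\Phi_p$. The intensity then only sets the pulse length that is needed, and appears in a logarithm. The bound is informative for durations up to about $e^{\Phi}/m$.

To evaluate $\Phi_p$, note that $\kappa$ is even and nonincreasing in $|E|$. The sum in Eq. (5) therefore differs from $\omega^{-1}\int\kappa\,dE$ by at most $\kappa(0)$. For $\omega/m\to0$, followed by $d\to0$, this gives $\Phi_p\sim\Phi_{\rm BI}$, where

$$
2\Phi_{\rm BI}=\frac2\omega\int_{-m}^{m}\operatorname{arsinh}\frac{\sqrt{m^2-E^2}}{p}\,dE=\frac{\pi m^2}{\omega p}\;\frac4\pi\int_0^1\sqrt{\frac{1-y^2}{1+m^2y^2/p^2}}\;dy. \tag{11}
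$$

This is the Brezin–Itzykson–Popov exponent [10] for a *linearly* polarized field of amplitude $e\mathcal E=\omega p$, with Keldysh parameter $m/p$.

For $p\gg m$ the suppression factor is $\exp(-\pi m^2/\omega p)$, so the dark tube has a radius of order $m^2/\omega$. In the dipole approximation, a slowly rotating field $\mathcal E$ produces a ring at $p\approx e\mathcal E/\omega$ with weight $\exp(-\pi m^2/e\mathcal E)$ [3, 4]. Our bound is the envelope of these rings. It remains valid with the magnetic field and the photon momenta included, and for supercritical field strengths.

Close to the axis the steps have to be counted individually. Put $\ell=\lceil2m/\omega\rceil-1$, and take $d$ so small that $2(m-3d)>\ell\omega$. The sum in Eq. (5) then has at least $\ell$ terms with $|E+k\omega|<m-3d$. Each of them is at least $\ln(2d/p)$. Hence

$$
e^{-2\Phi_p}\le\Big(\frac{p}{2d}\Big)^{2\ell}. \tag{12}
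$$

For the parameters of Ref. [5] this gives $p^6$ at $\omega=0.5m$, and $p^4$ for the two colors $1.2m$ and $0.8m$. The powers hold at any field strength, down to the floor set by the pulse length in Eq. (9).

The power $2\ell$ is attained in lowest-order perturbation theory whenever a channel with $\ell+1$ photons is open. This is always the case if $\ell$ is odd and $2m/\omega$ is not an integer.

The tunneling exponent is attained in the opposite limit of very strong fields.

**Theorem 2.** *Let $\omega_1=\omega_2=\omega$ and $a_1=a_2=a/2$ be constant. Fix $p>0$, $d$ and $\theta$. There is a sequence $\omega\to0$ such that, for each of these frequencies and all sufficiently large $a$, some normalized solution has*

$$
N(0)=o(1),\qquad N(t_1)=1-o(1),\qquad 0<t_1\le e^{(1+o(1))\Phi_{\rm BI}}.
$$

By Theorem 1, such a conversion takes at least $(1-o(1))\sinh(\Phi_p)/4m$ at every intensity. The two exponents agree as $d\to0$, so Eq. (11) cannot be improved.

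The optimal solutions sit at the nodes of the electric field, in the lowest Landau level of the rotating magnetic field. Their momentum along the field lines oscillates with amplitude $p$, which explains why linear polarization appears in Eq. (11). Pair creation in this level was studied perturbatively, for a uniform rotating magnetic field, by Di Piazza and Calucci [11].

***Conclusion.—*** In the *rl*-scenario, pairs near the axis are suppressed by a barrier that no increase of the intensity can lower. The barrier depends only on $m$, $p$ and $\sqrt{\omega_1\omega_2}$, and its exponent is optimal.

The results concern occupation numbers, for envelopes that depend on time only and for $\omega_1\omega_2<4m^2$. Optimality of the exponent is proved for monochromatic waves. We do not claim a matching lower bound for finite pulses.

## Supplemental Material

***A. Proof of Theorem 1.—*** The function $\Lambda$ has three properties:

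1. $\Lambda=0$ for $K\le-M+\omega/2$, and $\Lambda=\Phi$ for $K\ge M-\omega/2$.
2. $|\Lambda(K)-\Lambda(K')|\le\Phi\min\{1,|K-K'|/2d\}$.
3. $\Delta(E)=\Lambda(E+\omega/2)-\Lambda(E-\omega/2)$ vanishes for $|E|\ge M$. For $|E|<M$ it obeys $p\sinh|\Delta(E)|\le\sqrt{M^2-E^2}$.

For property 1, the sum defining $\Lambda_0$ vanishes if $K\le-m_0+\omega/2$. If $K\ge m_0-\omega/2$, it equals the sum over all integers $k$, which is at least $\Phi$. Averaging shifts these two limits by $d$. Property 2 follows from $0\le\Lambda_0\le\Phi$.

For property 3, we have $0\le\Lambda_0(E+\omega/2)-\Lambda_0(E-\omega/2)\le\kappa(E)$. Moreover, $m_0^2-E'^2\le M^2-E^2$ whenever $|E'|<m_0$ and $|E-E'|\le d$. Averaging gives the inequality, and property 1 gives the vanishing.

*Two identities.* Let $G=\gamma(1+v\alpha_z)$, so that $R^{-1}\le G\le R$. We have $G(\alpha_z-v)=\alpha_z/\gamma$, and $G^{1/2}\Gamma G^{1/2}=\Gamma$ for $\Gamma=\beta,\alpha_x,\alpha_y$. Equation (1) then shows that $u=\theta_sG^{-1/2}\psi$ obeys

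$$
iG\,\partial_su=\big[\alpha_z(p_\zeta/\gamma-vE)+\beta m-E+W\big]u,\qquad W=p\alpha_x-V. \tag{A1}
$$

In addition, $N=\langle u,GBu\rangle$ and $\|u\|^2\le R$.

Define the functions of $K$

$$
w=\operatorname{sech}(2\Lambda-\Phi),\qquad h=\tanh(2\Lambda-\Phi),\qquad \tilde w=w-w_0,
$$

where $w_0=\operatorname{sech}\Phi$. They commute with $\beta$, $\alpha_z$, $E$ and $p_\zeta$. By property 1, $\tilde w\ge0$ is supported in $|E|<M$.

Pair Eq. (A1) with $Bu$ and take the imaginary part. Only $W$ fails to commute with $B$, so

$$
\tanh\Phi\;N'=\operatorname{Im}\langle u,hWu\rangle. \tag{A2}
$$

Next pair Eq. (A1) with $\tilde w\beta u$ and take the real part. Both $\beta\alpha_z$ and $\beta W$ are anti-Hermitian, so

$$
\langle u,\tilde w(m-\beta E)u\rangle+\operatorname{Re}\langle u,w\beta Wu\rangle=\rho\equiv\operatorname{Re}\langle u,i\tilde w\beta G\,\partial_su\rangle. \tag{A3}
$$

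No unbounded term survives in these identities. They are justified by inserting a cutoff in $E$ and $p_\zeta$ and removing it afterwards.

*Estimate of the couplings.* Consider

$$
Q_\pm=\operatorname{Re}\langle u,w\beta Wu\rangle\pm\operatorname{Im}\langle u,hWu\rangle=\tfrac12\big\langle u,\big(\beta[w,W]\mp i[h,W]\big)u\big\rangle .
$$

For any two values $K_1$ and $K_2$,

$$
(w_1-w_2)^2+(h_1-h_2)^2=4w_1w_2\sinh^2(\Lambda_1-\Lambda_2).
$$

In $Q_\pm$, a matrix element of $W$ between $K_1$ and $K_2$ is therefore multiplied by $\sqrt{w_1w_2}\,\sinh|\Lambda_1-\Lambda_2|$ and by a unitary matrix that commutes with $\beta$. We absorb the square root by setting $f=w^{1/2}u$. Let $f_\pm$ be its components with $\beta=\pm1$.

The term $p\alpha_x$ conserves $E$, connects $K=E\pm\omega/2$, and reverses $\beta$. By property 3 it contributes only for $|E|<M$. At each such $E$ its contribution is at most

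$$
2\sqrt{M^2-E^2}\,\|f_+\|\|f_-\|\le(M-E)\|f_+\|^2+(M+E)\|f_-\|^2 .
$$

A Fourier component of $V$ flips the spin and shifts $K$ by $\pm\gamma\nu$. By property 2, $V$ contributes at most $\eta\|f\|^2$ in total. With $\Pi$ the projector onto $|E|<M$, we obtain

$$
|Q_\pm|\le\langle f,\Pi(M-\beta E)f\rangle+\eta\|f\|^2. \tag{A4}
$$

*Closing the estimate.* Put $X(s)=\|\tilde w^{1/2}u\|$, so that $\|f\|^2=X^2+w_0\|u\|^2$. Since $0\le\Pi(M-\beta E)\le2M$,

$$
\langle u,\tilde w(m-\beta E)u\rangle\ge dX^2+\langle f,\Pi(M-\beta E)f\rangle-2Mw_0\|u\|^2. \tag{A5}
$$

Equations (A2) and (A3) give

$$
\pm\tanh\Phi\,N'=Q_\pm+\langle u,\tilde w(m-\beta E)u\rangle-\rho .
$$

Choose the sign that makes the left side nonpositive, and insert Eqs. (A4) and (A5). The terms $\langle f,\Pi(M-\beta E)f\rangle$ cancel. Using $2M+\eta\le2m$, we find

$$
\tanh\Phi\,|N'|+(d-\eta)X^2\le2mRw_0+|\rho|. \tag{A6}
$$

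Bernstein's inequality [12] states that a bounded function $F$ with Fourier support in $[-\epsilon,\epsilon]$ satisfies $\sup|F'|\le\epsilon\sup|F|$. It applies to every scalar component of $s\mapsto\tilde w^{1/2}u$. With $X_*=\sup_sX(s)<\infty$, it yields

$$
|\rho|\le R\epsilon X_*^2=\tfrac14dX_*^2 .
$$

Take the supremum over $s$ in Eq. (A6) and use $\eta\le d/2$. This gives $dX_*^2/4\le2mRw_0$, hence $|\rho|\le2mRw_0$. Equation (A6) now gives $\tanh\Phi\,|N'|\le4mRw_0$, which is Eq. (7). ∎

***B. Finite pulses.—*** The positive-energy part of a free solution has $E\ge m$, and the negative-energy part has $E\le-m$. The window shifts $E$ by at most $\gamma\epsilon<d$. By property 1, $N=\|P_+\psi\|^2$ for free solutions.

Choose

$$
\theta(t)\propto\left[\frac{\sin(\epsilon t/k)}{\epsilon t/k}\right]^k,\qquad k=\lceil\Phi\rceil+1,
$$

and set $L=4k/\epsilon\le16R(\Phi+2)/d$. Bounding the normalization integral from below by the region $|\epsilon t/k|<1$ gives

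$$
\int_L^\infty\theta^2dt\le\frac{4^{1-2k}}{2(2k-1)\sin^{2k}1}\le e^{-2k}.
$$

Let $r_\pm$ be the parts of $r$ from $\pm t>T/2$. In these regions, Duhamel's formula shows that $\psi$ differs in norm from its free asymptote by at most $r_\pm$. Elsewhere the difference is at most $2$. Since $0\le B\le1$, the values $N(\pm(T/2+L))$ differ from the asymptotic positive-energy weights by at most $2r_\pm+4e^{-k}$.

Integrating Eq. (7) between these two times gives, for every normalized initial state,

$$
\big|\langle\psi,(S^\dagger P_+S-P_+)\psi\rangle\big|\le\frac{4mR\,(T+2L)}{\sinh\Phi}+8e^{-k}+2r .
$$

The operator is self-adjoint, so the same bound holds for its norm. Equation (2) and $8e^{-k}<1.5/\sinh\Phi$ then yield Eq. (8). ∎

For Gaussian envelopes put $q=\gamma\Phi/(2d\tau)$. Equation (6) gives $\eta\le a\,e^{q^2}\operatorname{erf}q$. Equation (9) ensures $q\le d/[2(d+2a)]\le1/2$, and thus $\eta\le1.45\,aq<d/2$.

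The choice $T=2\tau\sqrt{\Phi+\ln(1+a\tau)}$ gives $r\le\sqrt\pi\,e^{-\Phi}$. Since $\Phi/d\le\tau$, Eq. (10) follows.

***C. Lowest-order amplitudes.—*** Consider the absorption of $n_1\ge1$ and $n_2\ge1$ photons with four-momenta $k_1$ and $k_2$. This channel is open if $n_1n_2\omega^2>m^2$. Every vertex is proportional to $\alpha_+$, and

$$
\alpha_+(P^0+\alpha_zP^z+\beta m+p\alpha_x)\alpha_+=p\,\alpha_+ .
$$

The tree amplitude is therefore proportional to

$$
p^{\,n_1+n_2-1}\,\langle{\rm out}|\alpha_+|{\rm in}\rangle\sum_{\rm orderings}\ \prod_{\rm propagators}\frac1{P_{ij}^2-m^2}.
$$

Here $P_{ij}=ik_1+jk_2-P_{e^+}$ is the momentum after $i$ and $j$ absorptions.

The denominator is affine in each of $i$ and $j$. It vanishes at $(0,0)$ and $(n_1,n_2)$, and it is negative at $(n_1,0)$ and $(0,n_2)$. It is thus negative at every intermediate point, and different orderings cannot cancel.

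At $p=0$, the matrix $\alpha_+$ maps a negative-energy spin-down spinor to a positive-energy spin-up spinor. Two positive-energy spin-up spinors with momenta along $z$ are never orthogonal. The probability therefore vanishes exactly as $p^{2(n_1+n_2-1)}$, which matches Eq. (12) for $n_1+n_2=\ell+1$.

***D. Proof of Theorem 2.—*** *Strong-field limit.* Put $\psi=e^{-i\omega t\Sigma_z/2}\psi_r$. Then $K$ acts on $\psi_r$ as $i\partial_t$, and $i\partial_t\psi_r=(D+H_\parallel+H_\perp)\psi_r$ with

$$
D=-i\alpha_z(\partial_z+a\Sigma_y\cos\omega z),
$$

$$
H_\parallel=\beta m-p\alpha_y\sin\omega t,\qquad H_\perp=p\alpha_x\cos\omega t-\tfrac12\omega\Sigma_z .
$$

The matrix $\Sigma_y$ commutes with $H_\parallel$. It anticommutes with $H_\perp$ and with $\alpha_z$. On the subspace $\Sigma_y=1$, the equation $i\partial_t\varphi=H_\parallel\varphi$ reads

$$
i\partial_t\varphi=(m\sigma_3-p\,\sigma_1\sin\omega t)\,\varphi. \tag{D1}
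$$

Let $z_0=-\pi/2\omega$. Multiply $\exp[-(a/\omega)\sin\omega z]$ by a fixed smooth cutoff that equals one near $z_0$ and is supported in $|z-z_0|<\pi/\omega$. Call the normalized result $\xi_a$. As $a\to\infty$, $\|(\partial_z+a\cos\omega z)\xi_a\|$ is exponentially small and $\|(z-z_0)\xi_a\|=O(a^{-1/2})$.

For a normalized solution $\varphi$ of Eq. (D1), consider

$$
\xi_a\big[\varphi-i(z-z_0)\,\alpha_zH_\perp\varphi\big].
$$

Acting with $D$ on the second term gives $-\xi_aH_\perp\varphi$, up to an exponentially small error. This cancels the action of $H_\perp$ on the first term. The function therefore solves the Dirac equation with a residual $O(a^{-1/2})$, uniformly in time.

By Duhamel's formula, the exact solution starting from $\xi_a\varphi(0)$ differs from $\xi_a\varphi(t)$ by $O((1+|t|)a^{-1/2})$. Dominated convergence gives

$$
N(s)\to\langle\theta_s\varphi,B(i\partial_t)\theta_s\varphi\rangle
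$$

for each $s$. It remains to prove the theorem for Eq. (D1).

*Resonance.* Let $U$ be the propagator of Eq. (D1) from $0$ to $\pi/\omega$, and put $F=\sigma_3U$. Then $\varphi(k\pi/\omega)=\sigma_3^kF^k\varphi(0)$.

For a smooth, gapped two-level Hamiltonian, the adiabatic theorem [13] gives the propagator over a time of order $1/\omega$ up to an error $O(\omega)$. Here it yields

$$
U=\begin{pmatrix}\mu&b\\-b^*&\mu^*\end{pmatrix},\qquad \mu=e^{-iI/\omega}+O(\omega),\qquad b=O(\omega),
$$

where $I=\int_0^\pi\sqrt{m^2+p^2\sin^2y}\,dy$.

By continuity there is a sequence $\omega\to0$ on which $\mu=-i|\mu|$. On this sequence

$$
F=-i\,e^{i\delta\,\mathbf n\cdot\boldsymbol\sigma},\qquad \sin\delta=|b|,\qquad 0\le\delta=O(\omega),
$$

for a unit vector $\mathbf n$ with $n_3=0$. We show below that

$$
\delta\ge e^{-(1+o(1))\Phi_{\rm BI}}. \tag{D2}
$$

A state with $\sigma_3=-1$ then reaches $\sigma_3=+1$, up to $O(\omega)$, at the time

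$$
t_1=\frac\pi\omega\Big\lceil\frac{\pi}{2\delta}\Big\rceil\le e^{(1+o(1))\Phi_{\rm BI}} .
$$

For $s=0$ and $s=t_1$ we have $|\sin\omega t|\le\omega|t-s|$. Within the fixed window, $\varphi$ therefore approaches a free solution with frequency $-m$ or $+m$, respectively. Thus $N(0)=o(1)$ and $N(t_1)=1-o(1)$.

*Lower bound on the splitting.* We use a Wronskian argument of the kind given by Kirsch and Simon [14].

The matrix $F$ has the eigenvalue $e^{-i\pi\lambda/\omega}$ with $\lambda=\omega/2+\omega\delta/\pi$. The corresponding Floquet solution is

$$
\varphi=\sum_j(-i)^jc_j\,e^{-iE_jt}\,\mathbf e_j,\qquad E_j=\lambda+j\omega,
$$

where $\mathbf e_j$ is the basis vector with $\sigma_3=(-1)^j$. Its coefficients obey

$$
\big[E_j-(-1)^jm\big]c_j=\frac p2\,(c_{j+1}+c_{j-1}). \tag{D3}
$$

We may take $c$ real with $\sum_jc_j^2=1$.

The sequence $\tilde c_j=(-1)^jc_{-1-j}$ solves Eq. (D3) with $\lambda$ replaced by $\omega-\lambda$. Cross-multiplying the two equations and summing over $j\ge0$ gives

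$$
(2\lambda-\omega)\sum_{j\ge0}c_j\tilde c_j=\frac p2\,(c_0^2+c_{-1}^2).
$$

Hence

$$
\delta\ge\frac{\pi p}{4\omega}\,(c_0^2+c_{-1}^2). \tag{D4}
$$

Put $m_\perp^2=m^2+p^2$. The mass term and the hopping term in Eq. (D3) anticommute, so $\sum_jE_j^2c_j^2\le m_\perp^2$. For each fixed $\varsigma>0$, the $O(1/\omega)$ sites with $|E_j|\le m_\perp+\varsigma$ therefore carry a weight of at least $1-m_\perp^2/(m_\perp+\varsigma)^2$.

At frozen energy $E$, the two-step transfer matrix $\mathcal T(E)$ of Eq. (D3) has determinant one and trace $4(E^2-m^2)/p^2-2$. Write its spectral radius as $e^{2\kappa_0(E)}$. The function $\kappa_0$ is continuous. It equals $\operatorname{arsinh}(\sqrt{m^2-E^2}/p)$ for $|E|<m$, and it vanishes for $m\le|E|\le m_\perp$.

By the Cayley–Hamilton theorem, $\|\mathcal T^{\pm J}\|\le C'Je^{2J\kappa_0}$, uniformly for bounded $E$. Split the recursion into blocks of $J$ double steps. Freezing $E$ within a block causes an error $O(\omega)$ at fixed $J$. Letting first $\omega\to0$ and then $J\to\infty$, we find

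$$
c_j^2\le(c_0^2+c_{-1}^2)\exp\left[\frac2\omega\left(\int_0^{m_\perp+\varsigma}\kappa_0\,dE+o(1)\right)\right]
$$

on all these sites.

Now sum over the sites and let $\varsigma\to0$. Since $(2/\omega)\int_0^m\kappa_0\,dE=\Phi_{\rm BI}$, this gives $c_0^2+c_{-1}^2\ge e^{-(1+o(1))\Phi_{\rm BI}}$. Together with Eq. (D4), it proves Eq. (D2) and the theorem. ∎
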